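\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}[teor]{Definition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teor]{Remark}
\newtheorem{example}[teor]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},itemsep=0.4em,leftmargin=1cm}

\DeclareMathOperator{\Vmon}{V}
\DeclarePairedDelimiter{\card}{\lvert}{\rvert}
\newcommand{\defit}[1]{\textsf{#1}}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}

\title[Braiding via a height function]{A height-function approach to the braiding of infinite direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

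\begin{document}

\begin{abstract}
Let $\cC$ be a class of modules closed under isomorphisms, direct summands, and direct sums of at most $\kappa$ modules.
Nazemian and Smertnig proved that any two decompositions of a module in $\cC$ into $\lambda^-$-small summands are \emph{braided}.
Hence, when such decompositions exist, the $\kappa$-monoid $\Vmon^\kappa(\cC)$ is the universal $\kappa$-extension of the $\lambda^-$-monoid of small modules.

We give a short proof of this theorem in its full generality.
The transfinite recursion is replaced by a one-line formula for a height function on the index set, and the braiding is read off from the successive quotients in chains of direct summands.
The same height function shows that braiding is an equivalence relation, and so also yields the characterization of universal $\kappa$-extensions by braiding.
\end{abstract}

\maketitle

\section{Introduction}

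Consider a class $\cC$ of modules over a ring $R$, having only a set of isomorphism classes.
When $\cC$ admits direct sums of up to $\kappa$ modules, these isomorphism classes form a monoid $\Vmon^\kappa(\cC)$ with an infinitary addition, called a \emph{$\kappa$-monoid}.
Nazemian and Smertnig \cite{NS} introduced this structure to study infinite direct-sum decompositions in the way in which the monoid $\Vmon(R)$ of finitely generated projective modules is used for finite ones.

Their main theorem \cite[Theorem 4.3]{NS} describes all isomorphisms between direct sums of $\lambda^-$-small modules, for a regular cardinal $\lambda\le\kappa^+$.
The summands on both sides can be collected into blocks of size less than $\lambda$, and each block can be split in two, so that the pieces on the two sides agree up to a shift.
Such a pattern is a \emph{braiding}.
It follows that the $\kappa$-monoid generated by the small modules has a universal property.
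For projective modules this complements Kaplansky's theorem \cite{Kaplansky58}: the countably generated projective modules supply the generators of $\Vmon^\kappa(R)$, and their countable direct sums supply the relations.

The proof in \cite{NS} constructs two partitions and two families of complements simultaneously, by transfinite recursion.
It maintains two direct-sum identities along the way, and afterwards has to check that the first partition is exhaustive and to repair the second.
The recursion step comes from an observation of Bergman \cite{Bergman23}, and a similar strategy in the book of Levy and Robson \cite[Theorem 46.1]{LevyRobson11} is pointed out in \cite{NS}.
Nazemian \cite[Theorem 2.3]{Nazemian} gives a version for countable sums of finitely generated projective modules, with a proof of the same structure.
Bergman's result and Kaplansky's theorem have recently been studied in additive categories \cite{PengDai,BreazRafiliu}.
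We know of no other proof of the general braiding theorem.

Our starting point is that the partitions can be written down before any module is split.
Given $M=\bigoplus_i A_i=\bigoplus_i B_i$, record for each $i$ a set $F(i)$ of fewer than $\lambda$ indices that supports $A_i$ in the second decomposition and $B_i$ in the first.
An explicit formula produces a height function, with fibers of size less than $\lambda$, that grows by at most one along $F$ (Lemma~\ref{l:height}).
Summing up to successive heights, alternately in the two decompositions, gives chains of direct summands of $M$.
Their successive quotients are the braiding (Theorem~\ref{t:main}).
There is no transfinite recursion and no choice of complements.
The proof of the braiding uses nothing from the paper except Lemma~\ref{l:height} and the definitions, and it treats all $\kappa$ and $\lambda$ at once.

The other central result of \cite{NS} says that every reduced $\lambda^-$-monoid has a universal $\kappa$-extension, and that this extension is characterized by braiding \cite[Theorem 3.12]{NS}.
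Its difficulty is the transitivity of braiding, which rests on a second transfinite recursion, with eight invariants \cite[Lemmas 3.7 and 3.8]{NS}.
The height function removes this recursion too.
We show that two families are braided precisely when two regroupings lead from one to the other, and that three regroupings can always be shortened to two (Proposition~\ref{p:three}).
This one statement gives symmetry, transitivity, and independence of the well-order.

The theorems and the notion of braiding are due to Nazemian and Smertnig, and so are the telescoping argument in Proposition~\ref{p:extend} and the idea of forming the universal extension from braiding classes.
We also keep the basic idea, present in \cite{Bergman23,NS}, of comparing two decompositions through alternately nested partial sums.
Closing an index set under supports goes back to Kaplansky \cite{Kaplansky58}.
Sorting the vertices of a graph by their distance from a root is the familiar device of breadth-first search, and Proposition~\ref{p:three} resembles the folklore reduction of a one-dimensional circuit of bounded depth to two layers of blocks.
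What we add is the closed formula for the height and the two arguments based on it.

\medskip\noindent\textbf{Notations and conventions.}
We work in ZFC, with right modules over a unital ring $R$.
Throughout, $\kappa$ is an infinite cardinal and $\lambda\le\kappa^+$ is an infinite regular cardinal.
A set is \defit{small} if its cardinality is less than $\lambda$.
By regularity, a small union of small sets is small.
Partitions are indexed, and may have empty blocks.

\section{Monoids with infinite sums}\label{sec:monoids}

This section fixes the terminology.
It is convenient to allow arbitrary index sets from the start, as in \cite[Chapter IV.1]{HebischWeinert98}.

\begin{defi}
A \defit{$\lambda^-$-monoid} is a set $X$ in which every family $(x_i)_{i\in I}$ with $\card{I}<\lambda$ has a sum $\sum_{i\in I}x_i\in X$, subject to two rules.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=1.25cm]
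\item The sum of a family with one term is that term.
\item $\sum_{k\in K}\sum_{i\in I_k}x_i=\sum_{i\in I}x_i$ for every partition $(I_k)_{k\in K}$ of $I$ with $\card{K}<\lambda$.
\end{enumerate}
A \defit{$\kappa$-monoid} is a $(\kappa^+)^-$-monoid.
\end{defi}

The empty sum is denoted by $0$.
Blocks with at most one element in (S2) show that sums are unaffected by reindexing and by inserting zeros.
We call $X$ \defit{reduced} if $a+b=0$ forces $a=b=0$.
Homomorphisms preserve the sums in question, and submonoids are closed under them.
Every $\kappa$-monoid $H$ is a $\lambda^-$-monoid.
A $\lambda^-$-submonoid $X\subseteq H$ generates the $\kappa$-submonoid $\langle X\rangle_\kappa$ of all sums $\sum_{i\in\kappa}x_i$ with $x_i\in X$.

\begin{remark}
These are the structures of \cite{NS}.
There a $\kappa$-monoid is given by a map $\Sigma\colon H^\kappa\to H$ such that a family vanishing outside the index $0$ has sum $x_0$, and the iterated sum of a $(\kappa\times\kappa)$-array is its sum along any bijection $\kappa\times\kappa\to\kappa$.
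Both axioms follow from (S1) and (S2).
Conversely, given $\Sigma$ and a family of at most $\kappa$ terms, place it in an array so that $\kappa$ positions stay free, fill these with zeros, and take the iterated sum.
Two placements differ by a permutation of $\kappa\times\kappa$, so they give the same value.
Placement in the first column recovers $\Sigma$ and gives (S1), and placing each block in its own row gives (S2).
For $\lambda^-$-monoids the same argument applies to $(\lambda\times\lambda)$-arrays of small support.
\end{remark}

\begin{example}
Suppose a class $\cC$ of modules has only a set of isomorphism classes and is closed under isomorphisms.
If it is closed under direct sums of at most $\kappa$ modules, then the classes $[M]$ with $M\in\cC$ form a $\kappa$-monoid $\Vmon^\kappa(\cC)$.
If it is closed under direct sums of fewer than $\lambda$ modules, they form a $\lambda^-$-monoid $\Vmon^{\lambda^-}(\cC)$.
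For the projective modules with at most $\kappa$ generators one writes $\Vmon^\kappa(R)$.
\end{example}

\section{Heights, braidings, and universal \texorpdfstring{$\kappa$}{kappa}-extensions}\label{sec:braiding}

From now on $\kappa$ carries an arbitrary fixed well-order without a largest element.
Let $L\subseteq\kappa$ be the set of \defit{limit elements}, that is, of elements that are not successors; it includes the least element.
Each $\mu\in\kappa$ is uniquely of the form $\alpha+n$ with $\alpha\in L$ and $n\in\bN_0$.
All families have index sets of cardinality at most $\kappa$.
For a family $x$ in a $\lambda^-$-monoid and a small set $S$ of indices, we put $x(S)\coloneqq\sum_{i\in S}x_i$.

\begin{defi}[{\cite[Definition 3.1]{NS}}]\label{d:braiding}
Let $X$ be a $\lambda^-$-monoid.
\begin{enumerate}
\item Families $x$ and $y$ in $X$ are \defit{$\lambda^-$-braided} if their index sets have partitions $(I_\mu)_{\mu\in\kappa}$ and $(J_\mu)_{\mu\in\kappa}$ into small sets for which
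\begin{equation}\label{eq:braid}
x(I_\mu)=v_\mu+u_\mu,\qquad y(J_\mu)=u_\mu+v_{\mu+1}\qquad(\mu\in\kappa),
\end{equation}
with elements $u_\mu,v_\mu\in X$ such that $v_\alpha=0$ for all $\alpha\in L$.
\item A $\kappa$-monoid $H$ containing $X$ as a $\lambda^-$-submonoid is \defit{$\lambda^-$-braided over $X$} if $H=\langle X\rangle_\kappa$ and any two $\kappa$-indexed families in $X$ with the same sum in $H$ are $\lambda^-$-braided.
\end{enumerate}
\end{defi}

All our braiding partitions come from the following lemma.

\begin{lemma}\label{l:height}
For each $i\in\kappa$ let $F(i)\subseteq\kappa$ be a small set.
There is a map $h\colon\kappa\to\kappa$ with small fibers such that $h(j)\le h(i)+1$ whenever $j\in F(i)$.
\end{lemma}

\begin{proof}
We may enlarge $F(i)$ so that it contains $i+1$.
Write $F(S)\coloneqq\bigcup_{i\in S}F(i)$ for $S\subseteq\kappa$.
For $\alpha\in L$ and $n\in\bN_0$, the iterate $F^n(\{\alpha\})$ is small and contains $\alpha+n$.
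Hence we can define
\[
h(i)\coloneqq\min\big\{\,\alpha+n : \alpha\in L,\ n\in\bN_0,\ i\in F^n(\{\alpha\})\,\big\}.
\]
If $h(i)=\alpha+n$, then $i\in F^n(\{\alpha\})$, so the fibers are small.
Moreover, every $j\in F(i)$ then lies in $F^{n+1}(\{\alpha\})$, so $h(j)\le\alpha+n+1$.
\end{proof}

For fixed $\alpha\in L$, the \defit{sublevel sets} of $h$ are
\[
S_n\coloneqq\{\,i\in\kappa : h(i)<\alpha+n\,\}\quad\text{for } n\ge0,\qquad S_n\coloneqq S_0\quad\text{for } n<0.
\]
They increase with $n$, each difference $S_{n+1}\setminus S_n$ is small, and
\begin{equation}\label{eq:step}
F(S_n)\subseteq S_{n+1}\qquad\text{for all } n\in\bZ.
\end{equation}
For negative $n$ the inclusion holds because $\alpha$ is a limit element, so that $h(i)<\alpha$ implies $h(i)+1<\alpha$.

\subsection{The extension property}

A \defit{universal $\kappa$-extension} of a $\lambda^-$-monoid $X$ is a $\lambda^-$-homomorphism $\iota\colon X\to H$ to a $\kappa$-monoid, such that every $\lambda^-$-homomorphism from $X$ to a $\kappa$-monoid $K$ equals $\widehat\varphi\circ\iota$ for exactly one $\kappa$-homomorphism $\widehat\varphi\colon H\to K$.
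For completeness we include the argument of \cite[Proposition 3.10]{NS}.

\begin{prop}\label{p:extend}
If $H$ is $\lambda^-$-braided over $X$, then the inclusion $X\subseteq H$ is a universal $\kappa$-extension.
\end{prop}

\begin{proof}
Let $\varphi\colon X\to K$ be a $\lambda^-$-homomorphism to a $\kappa$-monoid.
Two $\kappa$-indexed families $x$, $y$ in $X$ with the same sum in $H$ satisfy \eqref{eq:braid}.
Since $v$ vanishes on $L$,
\[
\sum_{i\in\kappa}\varphi(x_i)=\sum_{\mu\in\kappa}\varphi(v_\mu)+\sum_{\mu\in\kappa}\varphi(u_\mu)
=\sum_{\mu\in\kappa}\varphi(u_\mu)+\sum_{\mu\in\kappa}\varphi(v_{\mu+1})=\sum_{j\in\kappa}\varphi(y_j).
\]
So $\widehat\varphi\big(\sum_i x_i\big)\coloneqq\sum_i\varphi(x_i)$ is well defined on $H=\langle X\rangle_\kappa$.
It extends $\varphi$, and any $\kappa$-homomorphism extending $\varphi$ must obey this formula.
It preserves $\kappa$-sums because, by (S2), a $\kappa$-sum of $\kappa$-sums is a single sum over $\kappa\times\kappa$.
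\end{proof}

\subsection{Regrouping and the existence of universal extensions}

This subsection is not needed for the results on modules in Section~\ref{sec:modules}.

For families $x$ and $y$ in a $\lambda^-$-monoid $X$, write $x\equiv y$, and call this a \defit{regrouping}, if the index sets have partitions $(I_k)_{k\in\kappa}$ and $(J_k)_{k\in\kappa}$ into small sets with $x(I_k)=y(J_k)$ for all $k$.
The relation $\equiv$ is reflexive and symmetric, and holds between families that differ only by reindexing or by zero terms.
As $\kappa\cdot\kappa=\kappa$, it is preserved when at most $\kappa$ families are concatenated.

\begin{prop}\label{p:three}
For families $x$ and $y$ in $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x$ and $y$ are $\lambda^-$-braided.
\item $x\equiv w\equiv y$ for some family $w$.
\item $x\equiv w\equiv z\equiv y$ for some families $w$ and $z$.
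\end{enumerate}
In particular, braiding is an equivalence relation and is independent of the well-order.
\end{prop}

\begin{proof}
(a)$\,\Rightarrow\,$(b)
Let $w$ be the concatenation of $(u_\mu)_{\mu\in\kappa}$ and $(v_\mu)_{\mu\in\kappa\setminus L}$.
Grouping $u_\mu$ with $v_\mu$, or leaving it alone if $\mu\in L$, shows $x\equiv w$.
Grouping $u_\mu$ with $v_{\mu+1}$ shows $w\equiv y$.

\smallskip
(b)$\,\Rightarrow\,$(c)
Take $z=w$.

\smallskip
(c)$\,\Rightarrow\,$(a)
We are given partitions into small sets with
\[
x(I_k)=w(P_k),\qquad w(D_k)=z(E_k),\qquad z(Q_k)=y(J_k)\qquad(k\in\kappa).
\]
For $S\subseteq\kappa$ write $P(S)\coloneqq\bigcup_{k\in S}P_k$, and likewise for the other partitions.
A small set meets fewer than $\lambda$ blocks of any partition.
So there are small sets $F(k)\subseteq\kappa$ with
\[
P_k\subseteq D(F(k)),\quad D_k\subseteq P(F(k)),\quad Q_k\subseteq E(F(k)),\quad E_k\subseteq Q(F(k)).
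\]
Take $h$ from Lemma~\ref{l:height}, fix $\alpha\in L$, and let $S_n$ be the sublevel sets.
Put
\[
(W_n,Z_n)\coloneqq
\begin{cases}
\big(P(S_n),\,Q(S_n)\big)&\text{for odd } n,\\
\big(D(S_n),\,E(S_n)\big)&\text{for even } n.
\end{cases}
\]
By \eqref{eq:step}, the sets $W_n$ and $Z_n$ increase with $n\in\bZ$.
For $n\le0$ they have period two, so they are constant there.
The differences $W_{n+2}\setminus W_n$ and $Z_{n+2}\setminus Z_n$ are unions of the blocks indexed by $T_n\coloneqq S_{n+2}\setminus S_n$, hence small.
Thus $a_n\coloneqq w(W_{n+1}\setminus W_n)$ and $b_n\coloneqq z(Z_{n+1}\setminus Z_n)$ are defined, vanish for $n<0$, and satisfy
\begin{align*}
a_n+a_{n+1}&=b_n+b_{n+1}&&\text{for even } n,\\
a_n+a_{n+1}&=x(I(T_n)),\qquad b_n+b_{n+1}=y(J(T_n))&&\text{for odd } n.
\end{align*}
For $\mu=\alpha+n$ with $n\in\bN_0$, define
\begin{align*}
I'_\mu&\coloneqq I(S_{4n+1}\setminus S_{4n-3}),& v_\mu&\coloneqq a_{4n-3}+b_{4n-2},\\
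J'_\mu&\coloneqq J(S_{4n+3}\setminus S_{4n-1}),& u_\mu&\coloneqq b_{4n-1}+a_{4n}.
\end{align*}
Then $v_\alpha=0$, and exchanging the bracketed pairs by the relation for even indices gives
\begin{align*}
x(I'_\mu)&=a_{4n-3}+(a_{4n-2}+a_{4n-1})+a_{4n}=v_\mu+u_\mu,\\
y(J'_\mu)&=b_{4n-1}+(b_{4n}+b_{4n+1})+b_{4n+2}=u_\mu+v_{\mu+1}.
\end{align*}
As $\alpha$ and $n$ vary, each fiber of $h$ is used exactly once in the sets $I'_\mu$, and exactly once in the sets $J'_\mu$.
These small sets therefore partition the two index sets, which proves (a).

\smallskip
Finally, (b) is reflexive and symmetric and does not mention the well-order.
It is transitive because two applications of (c)$\,\Rightarrow\,$(b) shorten four regroupings to two.
\end{proof}

\begin{teor}[{\cite[Theorem 3.12]{NS}}]\label{t:universal}
Every reduced $\lambda^-$-monoid $X$ is a $\lambda^-$-submonoid of a $\kappa$-monoid $\widehat X$ that is $\lambda^-$-braided over $X$.
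A $\kappa$-monoid containing $X$ as a $\lambda^-$-submonoid is a universal $\kappa$-extension of $X$ if and only if it is $\lambda^-$-braided over $X$.
\end{teor}

\begin{proof}
Let $\widehat X$ consist of the braiding classes of families in $X$.
This is a set, since each class has a representative in $X^\kappa$.
Add classes by concatenating representatives.
This is well defined by Proposition~\ref{p:three}(b), and (S1) and (S2) hold because concatenation satisfies them up to reindexing.
Let $\iota(a)$ be the class of the one-term family $(a)$.
A family with small index set is a regrouping of the one-term family given by its sum, so $\iota$ is a $\lambda^-$-homomorphism.

To see that $\iota$ is injective, suppose that $x\equiv y$, with partitions $(I_k)$ and $(J_k)$, and that $x$ has small support.
The set $K$ of those $k$ for which $I_k$ meets this support is small.
For $k\notin K$ we have $y(J_k)=0$, so $y$ vanishes on $J_k$ because $X$ is reduced.
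Hence $y$ also has small support, and the sums of $x$ and $y$ over their supports both equal $\sum_{k\in K}x(I_k)$.
Applied twice, this shows that $(a)\equiv w\equiv(b)$ implies $a=b$.

Identify $X$ with $\iota(X)$.
The sum in $\widehat X$ of a family in $X$ is its own braiding class, so $\widehat X$ is $\lambda^-$-braided over $X$.
By Proposition~\ref{p:extend}, every braided extension is universal.
Conversely, any universal extension is isomorphic to $\widehat X$ by an isomorphism fixing $X$, and so is braided over $X$.
\end{proof}

\section{Direct sums of small modules}\label{sec:modules}

We now apply the height function to two decompositions of one module.

\begin{defi}[{\cite[Definition 4.1]{NS}}]
A module $N$ is \defit{$\lambda^-$-small} if every homomorphism from $N$ to a direct sum has its image in the sum of fewer than $\lambda$ of the summands.
\end{defi}

\begin{teor}[{\cite[Theorem 4.3]{NS}}]\label{t:main}
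Let $\cC$ be a class of $R$-modules with only a set of isomorphism classes, closed under isomorphisms, direct summands, and direct sums of at most $\kappa$ modules.
Let $\cC_{\lambda^-}\subseteq\cC$ consist of $\lambda^-$-small modules and be closed under isomorphisms, direct summands, and direct sums of fewer than $\lambda$ modules.
Put $X\coloneqq\Vmon^{\lambda^-}(\cC_{\lambda^-})$.
\begin{enumerate}
\item The $\kappa$-submonoid $\langle X\rangle_\kappa$ of $\Vmon^\kappa(\cC)$ is $\lambda^-$-braided over $X$, and is the universal $\kappa$-extension of $X$.
\item If each module in $\cC$ is a direct sum of at most $\kappa$ modules from $\cC_{\lambda^-}$, then the same holds for $\Vmon^\kappa(\cC)$.
\end{enumerate}
\end{teor}

\begin{proof}
Two $\kappa$-indexed families in $X$ with the same sum are represented by internal decompositions $M=\bigoplus_{i\in\kappa}A_i=\bigoplus_{i\in\kappa}B_i$ with $A_i,B_i\in\cC_{\lambda^-}$.
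For $S\subseteq\kappa$ write $A(S)\coloneqq\bigoplus_{i\in S}A_i$ and $B(S)\coloneqq\bigoplus_{i\in S}B_i$.
Since $A_i$ and $B_i$ are $\lambda^-$-small, there is a small set $F(i)$ with $A_i\subseteq B(F(i))$ and $B_i\subseteq A(F(i))$.
Take $h$ from Lemma~\ref{l:height}, fix $\alpha\in L$, and let $S_n$ be the sublevel sets.

Put $M_n\coloneqq A(S_n)$ for odd $n$ and $M_n\coloneqq B(S_n)$ for even $n$.
By \eqref{eq:step} these modules increase with $n$, and $M_{-2}=M_0$ forces $M_{-1}=M_0$.
So we have a chain
\[
A(S_{-1})=B(S_0)\subseteq A(S_1)\subseteq B(S_2)\subseteq A(S_3)\subseteq\cdots
\]
of direct summands of $M$.
A projection of $M$ onto $M_{n+1}$ induces a retraction of $M_{n+2}/M_n$ onto $M_{n+1}/M_n$, whence
\begin{equation}\label{eq:split}
M_{n+2}/M_n\cong M_{n+1}/M_n\oplus M_{n+2}/M_{n+1}.
\end{equation}
The left side is isomorphic to $A(S_{n+2}\setminus S_n)$ for odd $n$ and to $B(S_{n+2}\setminus S_n)$ for even $n$.
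It therefore lies in $\cC_{\lambda^-}$, and so do both summands.
For $\mu=\alpha+n$ with $n\in\bN_0$, define
\begin{align*}
I_\mu&\coloneqq S_{2n+1}\setminus S_{2n-1},& v_\mu&\coloneqq[M_{2n}/M_{2n-1}]\in X,\\
J_\mu&\coloneqq S_{2n+2}\setminus S_{2n},& u_\mu&\coloneqq[M_{2n+1}/M_{2n}]\in X.
\end{align*}
Then $v_\alpha=0$, and \eqref{eq:split} reads
\[
[A(I_\mu)]=v_\mu+u_\mu,\qquad [B(J_\mu)]=u_\mu+v_{\mu+1}.
\]
As $\alpha$ and $n$ vary, the $I_\mu$ group the fibers of $h$ into blocks of one or two, and the $J_\mu$ group them into blocks of two.
Both are thus partitions of $\kappa$ into small sets, and the families $([A_i])$ and $([B_i])$ are $\lambda^-$-braided.

The universal property follows from Proposition~\ref{p:extend}, and the hypothesis of (2) says that $\langle X\rangle_\kappa=\Vmon^\kappa(\cC)$.
\end{proof}

To conclude, we recover the principal application \cite[Corollary 4.5]{NS}.
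It uses Kaplansky's theorem \cite{Kaplansky58}, by which each projective module decomposes into countably generated summands.

\begin{cor}
Let $X$ be the $\lambda^-$-monoid of projective $R$-modules with fewer than $\lambda$ generators.
Suppose that $\lambda\ge\aleph_1$, or that all projective $R$-modules decompose into finitely generated summands.
Then $\Vmon^\kappa(R)$ is $\lambda^-$-braided over $X$ and is its universal $\kappa$-extension.
In particular, $\Vmon^{\aleph_0}(R)$ always determines $\Vmon^\kappa(R)$, and under the second hypothesis $\Vmon(R)$ does.
\end{cor}

\begin{proof}
An element of a direct sum has finite support.
Hence a module with fewer than $\lambda$ generators is $\lambda^-$-small, and a module with at most $\kappa$ generators has at most $\kappa$ nonzero summands in any decomposition.
The projective modules with fewer than $\lambda$ generators are closed under direct summands and, by regularity, under direct sums of fewer than $\lambda$ modules.
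By Kaplansky's theorem or by hypothesis, every projective module is a direct sum of such modules.
So Theorem~\ref{t:main}(2) applies.
The last sentence consists of the cases $\lambda=\aleph_1$ and $\lambda=\aleph_0$.
\end{proof}

\end{document}
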